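\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Bdr}{\mathrm{B}_{\mathrm{dR}}}
\newcommand{\Bcris}{\mathrm{B}_{\mathrm{cris}}}
\newcommand{\Be}{\mathrm{B}_{e}}
\newcommand{\vdR}{v_{\mathrm{dR}}}
\newcommand{\Rcris}{R_{\mathrm{cris}}}
\newcommand{\RdR}{R_{\mathrm{dR}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
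\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title{Spinor norms and the Hodge standard conjecture modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ancona and Marmora proved that the Hodge standard conjecture gives the correct signature modulo $4$ for supersingular reductions of CM motives, with applications to abelian varieties and products of K3 surfaces. We give a short proof of their theorem, valid for motives with or without complex multiplication. No $p$-adic period is computed. We only look at the spinor norm of the period matrix, which is controlled by unique factorisation in $\Bcris^{\varphi=1}$.
\end{abstract}

\maketitle

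\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck's standard conjecture of Hodge type asks that algebraic cycles obey the Hodge--Riemann relations in every characteristic. Ancona and Marmora \cite{AM} showed that, for varieties over finite fields with a CM lifting, the resulting signature is correct modulo $4$. The aim of this paper is to give a much shorter proof of their result.

The use of $p$-adic Hodge theory in this problem goes back to Ancona \cite{Anc}, who treated motives of rank two and deduced the conjecture for abelian fourfolds. The theorem of \cite{AM} extends his method to CM motives of any rank, and Agugliaro applied it to powers of abelian threefolds \cite{Agu}. More recently, a preprint of OpenAI \cite{OAI} gave a proof of the Hodge conjecture for CM abelian varieties. By a theorem of Milne \cite{Mil02}, this implies the whole Hodge standard conjecture for abelian varieties, see \cite{Mil26}. That route is far longer and concerns motives of abelian varieties. It plays no role here.

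We first recall the statements.

\begin{definition}
Let $X$ be a smooth projective geometrically connected variety of dimension $d$, with a hyperplane section $L$. Write $\mathcal{Z}^n_{\num}(X)$ for the $\QQ$-vector space of cycles of codimension $n$ modulo numerical equivalence. For $n\leq d/2$, let $\mathcal{Z}^{n,\prim}_{\num}(X,L)$ be the kernel of multiplication by $L^{d-2n+1}$ on this space. It carries the quadratic form
\[q_{X,L,n}(\alpha)=(-1)^n\,\alpha\cdot\alpha\cdot L^{d-2n}.\]
\end{definition}

\begin{conj}[\cite{Gro}]
The forms $q_{X,L,n}$ are positive definite.
\end{conj}

We write $s_-(q)$ for the number of negative squares of a rational quadratic form $q$. The next statement is \cite[Theorem 1.4]{AM}.

\begin{theorem}\label{thm:geom}
Let $X$ be an abelian variety or a product of K3 surfaces over a finite field, and let $L$ be a hyperplane section induced by a CM lifting (Convention \ref{conv:CM}). Then $4$ divides $s_-(q_{X,L,n})$ for all $n\leq\dim(X)/2$.
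\end{theorem}

It is a consequence of the following result, stated precisely as Theorem \ref{thm:main}. Under an additional CM hypothesis, this is the main theorem of \cite{AM}.

\begin{theorem}\label{thm:intro}
Let $M$ be a motive in mixed characteristic with supersingular special fibre. Let $q$ be a quadratic form on $M$ whose Betti realisation $q_B$ is a polarisation, and let $q_Z$ be the form induced on the algebraic classes of the special fibre. Then $4$ divides $s_-(q_Z)$.
\end{theorem}

Here is the idea of the proof. As in \cite{Anc,AM}, we compare $q_Z$ and $q_B$ place by place. They are isometric at every prime $\ell\neq p$ and have the same discriminant. By the product formula, if $s_-(q_Z)\equiv s_-(q_B) \pmod 4$, then they are isometric at $p$ as well. Our first observation is that one may always assume this congruence. Indeed, a supersingular elliptic curve provides a motive whose addition to $M$ raises $s_-(q_B)$ by $2$ and leaves $s_-(q_Z)$ unchanged.

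Once the two forms are identified over $\Qp$, the crystalline period matrix lies in an orthogonal group, so it has a spinor norm. Our second observation is that the de Rham valuation of this spinor norm can be read modulo $2$ in two ways. The Frobenius shows that it is even, because the matrix has entries in $\Be=\Bcris^{\varphi=1}$, a factorial ring whose units are constants. The Hodge filtration shows that it is congruent to $s_-(q_B)/2$. The theorem follows.

\begin{remark}
These two observations replace Sections 5--9 of \cite{AM}. We need no decomposition under the CM action, no classification of CM quadratic forms, no reduction to tensor generators, no Lubin--Tate periods and no explicit reciprocity law. Ramification does not intervene, and $p=2$ is not special.

Apart from the comparison theorems, the one deep input in the proof of Theorem \ref{thm:intro} is that $\Be$ is a principal ideal domain. This general fact about period rings is due to Fargues and Fontaine \cite{FF}, after Berger had shown that $\Be$ is a B\'ezout ring \cite{Ber}. In \cite{FF} it is an early step towards the theorem that weakly admissible modules are admissible. The latter theorem is used in \cite[\S7]{AM}, but not here.
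\end{remark}

\begin{remark}
Rapoport--Zink \cite[Chapter 1]{RZ} and Wintenberger \cite{Win} described the torsor between the \'etale and crystalline fibre functors for representations with values in a reductive group. For a special orthogonal group, this offers another way to the Hilbert symbol at $p$ without complex multiplication. What we claim as new is therefore the proof, rather than the extra generality.

Spinor norms were used in $p$-adic Hodge theory by Saito \cite{Sai}, see also \cite{CM}. The formulas obtained there compare quadratic forms over the base field $K$, where the invariant we need is lost when $[K:\Qp]$ is even. None of the results mentioned in this remark is used below.
\end{remark}

\subsection*{Organisation of the paper}
Section \ref{sect:conv} fixes the notation and lists the facts we quote on quadratic forms and periods. Section \ref{sect:main} states the main theorem and derives Theorem \ref{thm:geom} from it. Section \ref{sect:spin} contains two elementary lemmas on spinor norms, which are applied to the period matrix in Section \ref{sect:periods}. The proof is completed in Section \ref{sect:proof}.

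\section{Conventions}\label{sect:conv}

Let $K$ be a finite extension of $\Qp$, with ring of integers $\OK$, residue field $k$ and maximal unramified subfield $K_a$. We fix an embedding $\overline{K}\hookrightarrow\CC$.

\subsection{Quadratic forms}\label{conv:quad}
A quadratic form $q$ and its bilinear form $b$ are related by $q(x)=b(x,x)$. For a non-degenerate form $q$ over $\QQ$, let $\varepsilon_\nu(q)$ be its Hilbert symbol (or Hasse invariant) at the place $\nu$. We use the following facts \cite[Ch.~IV, \S\S2.3, 2.4, 3.1]{Ser}.
\begin{enumerate}
\item Over $\Qp$, the form is determined by its rank, its discriminant and $\varepsilon_p(q)$.
\item If $s=s_-(q)$, the discriminant has sign $(-1)^s$, and $\varepsilon_\RR(q)=(-1)^{s(s-1)/2}$.
\item One has $\prod_\nu\varepsilon_\nu(q)=1$.
\end{enumerate}

\subsection{Motives}\label{conv:mot}
As in \cite[\S2.3]{AM}, a motive over $\OK$ is a homological motive with coefficients in $\QQ$, built from smooth projective $\OK$-schemes. For such a motive $M$, we write $M_{/k}$ for its special fibre and $\dim M$ for the dimension of its realisations. We denote by $Z(M)$ the space of morphisms $\one\to M_{/k}$ modulo numerical equivalence. It is an additive functor of $M$.

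Let $\mathcal X$ be smooth and projective over $\OK$. An algebraic class on $\mathcal X_\CC$ whose $\ell$-adic realisation is fixed by $\mathrm{Gal}(\overline K/K)$ comes from a cycle on $\mathcal X$: specialise a representative to $\overline K$, average its conjugates and take the Zariski closure.

\subsection{Period rings}\label{conv:rings}
Fontaine's field $\Bdr$ has a discrete valuation $\vdR$, with uniformiser $t$ and valuation ring $\Bdr^+\supset\overline K$. It is filtered by the $t^i\Bdr^+$. Its subring $\Bcris$ has a Frobenius $\varphi$, and we put $\Be=\Bcris^{\varphi=1}$. We use two properties of this ring.
\begin{enumerate}
\item It is a principal ideal domain \cite[Th\'eor\`eme 6.5.2]{FF}.
\item Its group of units is $\Qp^\times$ \cite[Lemme 1.1.8]{Ber}.
\end{enumerate}

\subsection{Realisations}\label{conv:real}
We denote by $R_B$ and $\RdR$ the Betti and de Rham realisations of the generic fibre, and by $R_\ell$ (for $\ell\neq p$) and $\Rcris$ the $\ell$-adic and crystalline realisations of the special fibre. The comparison theorems give isomorphisms of tensor functors
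\begin{gather*}
R_\ell(M)\cong R_B(M)\otimes_\QQ\QQ_\ell,\qquad \Rcris(M)\otimes_{K_a}K\cong\RdR(M),\\
\Rcris(M)\otimes_{K_a}\Bcris\cong R_B(M)\otimes_\QQ\Bcris.
\end{gather*}
The last one respects the Frobenius and, after extension of scalars to $\Bdr$, the filtration. Here $R_B(M)$ has the trivial Frobenius and the trivial filtration. See \cite{Fal} and \cite[Theorem 10.2]{Anc}.

\subsection{CM liftings}\label{conv:CM}
A CM lifting of an abelian variety of dimension $d$ over $k$ is an abelian scheme $\mathcal A$ over $\OK$ lifting it, such that $\End(\mathcal A)\otimes\QQ$ contains an \'etale algebra of degree $2d$.

A CM lifting of a K3 surface over $k$ is a smooth projective lifting $\mathcal S$ over $\OK$ such that the Hodge endomorphisms of the transcendental part $T\subset H^2(\mathcal S_\CC,\QQ)$ form a CM field of degree $\dim T$. As in the proof of \cite[Corollary 3.7]{AM}, the base is understood to be large enough for these endomorphisms and the divisor classes of $\mathcal S_\CC$ to be Galois invariant. For a product of K3 surfaces we take the product of such liftings.

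A hyperplane section is induced by a lifting if it is the restriction of a relatively ample class.

\section{Main statements}\label{sect:main}

We state the main theorem, compare algebraic classes with the realisations, and deduce the geometric applications.

\begin{theorem}\label{thm:main}
Let $M$ be a motive over $\OK$ and $q\colon\Sym^2M\to\one$ a morphism. Put $(V_B,q_B)=R_B(M,q)$, and endow $V_Z=Z(M)$ with the quadratic form $q_Z(z)=q_{/k}\circ\Sym^2(z)$. Assume the following:
\begin{enumerate}
\item $\dim_\QQ V_Z=\dim M$;
\item $q_B$ is a polarisation of the Hodge structure $V_B$.
\end{enumerate}
Then $4$ divides $s_-(q_Z)$.
\end{theorem}

The proof is in Section \ref{sect:proof}. The statement of \cite[Theorem 3.2]{AM} has the same conclusion and the same two hypotheses. It also requires that a number field of degree $\dim M$ act on $M$, with adjunction given by a non-trivial involution of that field.

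\begin{remark}
The Hodge structure $V_B$ has weight zero, and hypothesis (2) means that $(-1)^ib_B(x,\bar x)>0$ for every nonzero $x$ of type $(i,-i)$. Put
\[h_i=\dim V_B^{i,-i}\qquad\text{and}\qquad s_M=\sum_{i>0}i\,h_i.\]
Since $h_i=h_{-i}$, we have
\begin{equation}\label{eq:HR}
s_-(q_B)=\sum_{i\text{ odd}}h_i\equiv 2s_M\pmod 4.
\end{equation}
\end{remark}

The next lemma is standard, compare \cite[Lemma 3.4]{AM}.

\begin{lemma}\label{lem:basis}
Every motive $M$ over $\OK$ satisfies $\dim Z(M)\leq\dim M$. Under hypothesis $(1)$ of Theorem \ref{thm:main} there are isometries
\[V_Z\otimes\QQ_\ell\cong R_\ell(M)\qquad\text{and}\qquad V_Z\otimes K_a\cong\Rcris(M),\]
and the crystalline Frobenius is the identity on $V_Z$. Moreover, $(V_Z,q_Z)$ is then unchanged by finite extensions of $K$.
\end{lemma}

\begin{proof}
Choose cycles $z_i\colon\one\to M_{/k}$ representing a basis of $Z(M)$. By the definition of numerical equivalence, there are cycles $z'_j\colon M_{/k}\to\one$ with $z'_j\circ z_i=\delta_{ij}$. So the $z_i$ are linearly independent in every realisation, which gives the inequality.

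If equality holds, they form a basis of every realisation. Its Gram matrix is given by the rational numbers $q_{/k}\circ(z_i\otimes z_j)$, whatever the realisation, and cycle classes are fixed by the Frobenius. Over a finite extension the $z_i$ remain independent, so by the inequality they remain a basis.
\end{proof}

Complex multiplication is needed only to produce motives satisfying hypothesis (1). For this we use the dichotomy of \cite[Proposition 6.8]{Anc}, whose one-line proof is included below.

\begin{cor}\label{cor:geom}
Let $\mathcal X$ be a smooth projective $\OK$-scheme with geometrically connected fibres of dimension $d$ and with a relatively ample class $L$. Let $X$ be its special fibre. Assume the following:
\begin{enumerate}
\item[(a)] the generic fibre satisfies the standard conjecture of Lefschetz type;
\item[(b)] $\End(\hh(\mathcal X))$ contains a product of number fields $F$ over which $H^*(\mathcal X_\CC,\QQ)$ is free of rank one.
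\end{enumerate}
Then $4$ divides $s_-(q_{X,L,n})$ for all $n\leq d/2$.
\end{cor}

\begin{proof}
By (a), the K\"unneth projectors, the primitive projectors and the inverses of the Lefschetz isomorphisms are algebraic \cite[\S2]{Kle}. They are Galois invariant, so by Convention \ref{conv:mot} we have a Lefschetz decomposition over $\OK$,
\[H\coloneqq\hh^{2n}(\mathcal X)(n)\cong P_0\oplus\dots\oplus P_n,\]
where $P_j$ is the primitive part of $\hh^{2j}(\mathcal X)(j)$. The map $L^{d-2j+1}$ vanishes on $P_j$, and it is split injective on the complementary summand of $\hh^{2j}(\mathcal X)(j)$. Hence $Z(P_j)=\mathcal Z^{j,\prim}_{\num}(X,L)$.

Endow $P_j$ with the pairing $(-1)^j\alpha\cdot\beta\cdot L^{d-2j}$, and $H$ with the orthogonal sum $q$ of these pairings. By the Hodge--Riemann relations, $R_B(q)$ is a polarisation. The form induced on $Z(H)$ is the orthogonal sum of the $q_{X,L,j}$ for $j\leq n$.

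The action of $F$ preserves cohomological degrees. So its idempotents split $H$ into summands $H_\alpha$, each with an action of a number field $F_\alpha$ of degree $\dim H_\alpha$. As $Z(H_\alpha)$ is an $F_\alpha$-vector space, Lemma \ref{lem:basis} shows that its dimension over $\QQ$ is $0$ or $\dim H_\alpha$. Let $M$ be the sum of the $H_\alpha$ of the second kind. Then $Z(M)=Z(H)$ has dimension $\dim M$. A polarisation restricts to a polarisation on any sub-Hodge structure, so Theorem \ref{thm:main} applies to $(M,q|_M)$ and gives
\[\sum_{j=0}^n s_-(q_{X,L,j})\equiv0\pmod 4.\]
As this holds for all $n\leq d/2$, each term is divisible by $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
We check (a) and (b) for a CM lifting. Condition (a) holds for abelian varieties and for surfaces, and it is stable under products \cite[\S2 and its appendix]{Kle}. Condition (b) is stable under products by the K\"unneth formula.

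Let $\mathcal A$ be an abelian scheme with CM by the \'etale algebra $E$. The pull-backs by the elements $a\in E\cap\End(\mathcal A)$ are simultaneously diagonalisable on $H^*(\mathcal A_\CC,\CC)=\bigwedge^*H^1(\mathcal A_\CC,\CC)$. There is one eigenline for each set $I$ of homomorphisms $E\to\CC$, with eigenvalue $\prod_{\sigma\in I}\sigma(a)$. These functions of $a$ are pairwise distinct. So the $\QQ$-algebra $F$ generated by the pull-backs becomes the full diagonal algebra over $\CC$, and (b) holds.

For a K3 surface $\mathcal S$, decompose the cohomology into $H^0$, $H^4$, the transcendental part $T$, and $\rho$ orthogonal lines spanned by divisor classes. The corresponding projectors are algebraic. By Buskin's theorem \cite[Corollary 1.3]{Bus}, so are the elements of the CM field $E$ of Hodge endomorphisms of $T$. By Conventions \ref{conv:mot} and \ref{conv:CM}, we can take $F=\QQ^{\rho+2}\times E$.
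\end{proof}

\section{Spinor norms}\label{sect:spin}

This section is linear algebra. Let $(V,q)$ be a non-degenerate quadratic space over a field $E$ of characteristic zero. For $q(x)\neq0$, consider the reflection
\[\tau_x(y)=y-\frac{2b(x,y)}{q(x)}\,x.\]
The reflections generate $\mathrm O(V)$, and there is a unique homomorphism
\[\sn\colon\mathrm O(V)\longrightarrow E^\times/(E^\times)^2\qquad\text{such that}\qquad\sn(\tau_x)=q(x),\]
called the spinor norm \cite[\S55]{OM}. By uniqueness it is compatible with field extensions. If $E$ has a discrete valuation, the parity of the valuation of $\sn(g)$ is well defined. The following lemma is classical.

\begin{lemma}\label{lem:integral}
Let $V$ be a non-degenerate quadratic space over $\Qp$, and let $A$ be a discrete valuation ring containing $\Qp$. For every isometry $g$ of $V\otimes A$, the spinor norm of $g$ over $\Frac A$ has even valuation.
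\end{lemma}

\begin{proof}
If $w\in V\otimes A$ and $q(w)\in A^\times$, then $\tau_w$ preserves $V\otimes A$. It is enough to write $g$ as a product of such reflections.

Let $x_1,\dots,x_r$ be an orthogonal basis of $V$, and suppose that $g$ fixes $x_1,\dots,x_{i-1}$. Put $x=x_i$ and $y=g(x)$. Since
\[q(x-y)+q(x+y)=4q(x)\in\Qp^\times\subset A^\times,\]
one of $q(x-y)$ and $q(x+y)$ is a unit. In the first case $\tau_{x-y}$ sends $y$ to $x$, and in the second case $\tau_x\tau_{x+y}$ does. These reflections fix $x_1,\dots,x_{i-1}$, which are orthogonal to $x$ and $y$. Composing $g$ with them gives an isometry fixing $x_1,\dots,x_i$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:mu}
Let $D$ be a non-degenerate quadratic space over $K$, with a finite decreasing filtration such that $(\Fil^iD)^\perp=\Fil^{1-i}D$ for all $i$. Put $s=\sum_{i>0}i\dim\mathrm{gr}^iD$. Then there is an isometry $\mu$ of $D\otimes_K\Bdr$ such that
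\[\mu(D\otimes_K\Bdr^+)=\Fil^0(D\otimes_K\Bdr)\qquad\text{and}\qquad\sn(\mu)=t^{-s}.\]
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_m$ of $\Fil^1D$ and integers $n_j\geq1$ such that, for $i\geq1$, the space $\Fil^iD$ is spanned by the $e_j$ with $n_j\geq i$. Then $s=\sum n_j$. As $\Fil^1D$ is totally isotropic, there is an orthogonal decomposition
\[D=D_0\perp\langle e_1,f_1\rangle\perp\dots\perp\langle e_m,f_m\rangle,\qquad q(f_j)=0,\quad b(e_j,f_j)=1.\]
For $i\geq0$, the space $\Fil^{-i}D=(\Fil^{i+1}D)^\perp$ is spanned by $D_0$, all the $e_j$, and the $f_j$ with $n_j\leq i$. Therefore
\[\Fil^0(D\otimes\Bdr)=\sum_i\Fil^iD\otimes t^{-i}\Bdr^+\]
is spanned over $\Bdr^+$ by $D_0$, the $t^{-n_j}e_j$ and the $t^{n_j}f_j$. Let $\mu$ be the identity on $D_0$, and put $\mu(e_j)=t^{-n_j}e_j$ and $\mu(f_j)=t^{n_j}f_j$.

The reflection $\tau_{e_j-af_j}$ exchanges $e_j$ and $af_j$, and its spinor norm is $-2a$. So the isometry $\tau_{e_j-f_j}\tau_{e_j-af_j}$ sends $(e_j,f_j)$ to $(ae_j,a^{-1}f_j)$, and its spinor norm is $a$. Taking $a=t^{-n_j}$ and multiplying over $j$ gives $\sn(\mu)=t^{-s}$.
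\end{proof}

\section{From $p$-adic periods to parity}\label{sect:periods}

We now apply the two lemmas to the crystalline comparison isomorphism. The following proposition is all the $p$-adic information we need.

\begin{prop}\label{prop:key}
Keep the notation and hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item The forms $q_Z$ and $q_B$ have the same discriminant over $\Qp$.
\item If they are isometric over $\Qp$, then $s_M$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:basis} and Convention \ref{conv:real}, the comparison isomorphism is an isometry $V_Z\otimes\Bcris\to V_B\otimes\Bcris$ commuting with $1\otimes\varphi$. Taking invariants, we obtain a bijective isometry
\[c\colon V_Z\otimes_\QQ\Be\xrightarrow{\ \sim\ }V_B\otimes_\QQ\Be.\]
Its determinant in rational bases lies in $\Be^\times=\Qp^\times$. The two discriminants differ by the square of this determinant, which proves (1).

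For (2), use an arbitrary isometry to identify $V_Z\otimes\Qp$ and $V_B\otimes\Qp$ with a single quadratic space $V$. Then $c$ is an isometry of $V\otimes_{\Qp}\Be$. Let $f\in\Frac(\Be)^\times$ represent its spinor norm. Lemma \ref{lem:integral}, applied to the localisations of the principal ideal domain $\Be$, shows that every prime element occurs in $f$ with even exponent. So $f$ is the product of a square and an element of $\Be^\times=\Qp^\times$. In particular
\begin{equation}\label{eq:even}
\vdR(\sn(c))\equiv0\pmod2.
\end{equation}

Consider now $D=V_Z\otimes_\QQ K=\RdR(M)$ with its Hodge filtration, so that $\dim\mathrm{gr}^iD=h_i$. As $\RdR(q)$ respects the filtrations, $\Fil^iD$ is orthogonal to $\Fil^{1-i}D$. These two spaces have complementary dimensions, because $h_j=h_{-j}$. Hence Lemma \ref{lem:mu} applies, and gives an isometry $\mu$ of $D\otimes_K\Bdr=V\otimes_{\Qp}\Bdr$ with spinor norm $t^{-s_M}$. Since the comparison isomorphism respects the filtrations,
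\[c\mu(V\otimes\Bdr^+)=c\bigl(\Fil^0(D\otimes_K\Bdr)\bigr)=V\otimes\Bdr^+.\]
By Lemma \ref{lem:integral} with $A=\Bdr^+$, we deduce
\[0\equiv\vdR(\sn(c\mu))\equiv\vdR(\sn(c))-s_M\pmod 2.\]
Together with \eqref{eq:even}, this shows that $s_M$ is even.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

Proposition \ref{prop:key} gives no parity information when the two forms are not isometric over $\Qp$. One classical example allows us to avoid that case.

\begin{lemma}\label{lem:elliptic}
After a finite extension of $K$, there is a pair $(M',q')$ satisfying the hypotheses of Theorem \ref{thm:main}, with $s_-(q'_B)=2$ and $s_-(q'_Z)=0$.
\end{lemma}

\begin{proof}
After extending $K$, there is a supersingular elliptic curve $C$ over $k$ whose endomorphisms are all defined over $k$. Lifting a Weierstrass equation gives an elliptic curve $\mathcal C$ over $\OK$. Let
\[M'=\hh^1(\mathcal C)\otimes\hh^1(\mathcal C)(1)\subset\hh^2(\mathcal C\times\mathcal C)(1)\]
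be the orthogonal complement of the two axes, and let $q'$ be the opposite of the intersection product.

The sum of the two axes is ample, so $q'_B$ is a polarisation. The Hodge numbers are $(h_{-1},h_0,h_1)=(1,2,1)$, whence $s_-(q'_B)=2$. The space $Z(M')\cong\End(C)\otimes\QQ$ has dimension $4=\dim M'$, and $q'_Z$ is positive definite by the Hodge index theorem on $C\times C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basis} and Convention \ref{conv:real}, the forms $q_Z$ and $q_B$ are isometric over $\QQ_\ell$ for every $\ell\neq p$. In particular $q_Z$ is non-degenerate. With Proposition \ref{prop:key}(1), we see that the ratio of their discriminants is a square at every prime. It is therefore a rational square up to sign, and the sign is positive because $-1$ is not a square in $\QQ_3$. So $s_-(q_Z)-s_-(q_B)$ is even.

If this difference is $2$ modulo $4$, extend $K$ and replace $(M,q)$ by its orthogonal sum with the pair of Lemma \ref{lem:elliptic}. The hypotheses are preserved, $s_-(q_Z)$ is unchanged by Lemma \ref{lem:basis}, and $s_-(q_B)$ increases by $2$. Thus we may assume that
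\begin{equation}\label{eq:cong}
s_-(q_Z)\equiv s_-(q_B)\pmod4.
\end{equation}

Now $\varepsilon_\nu(q_Z)=\varepsilon_\nu(q_B)$ at the real place and at every prime $\ell\neq p$. By the product formula, the same holds at $p$. The two forms then have the same rank, discriminant and Hilbert symbol over $\Qp$, so they are isometric over $\Qp$ (Convention \ref{conv:quad}). By Proposition \ref{prop:key}(2), the integer $s_M$ is even. Finally, \eqref{eq:cong} and \eqref{eq:HR} give
\[s_-(q_Z)\equiv s_-(q_B)\equiv2s_M\equiv0\pmod4.\qedhere\]
\end{proof}

\begin{remark}
For any $(M,q)$ as in Theorem \ref{thm:main}, we now know that $\varepsilon_\RR(q_Z)=1$, while $\varepsilon_\RR(q_B)=(-1)^{s_M}$. The product formula then gives $\varepsilon_p(q_Z)/\varepsilon_p(q_B)=(-1)^{s_M}$. This is the local identity that \cite{AM} establishes by computing periods.
\end{remark}

\begin{thebibliography}{OAI26}

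\bibitem[Agu25]{Agu} T.~Agugliaro, \emph{Standard conjecture of Hodge type for powers of abelian varieties}, arXiv:2510.21562 (2025).

\bibitem[Anc21]{Anc} G.~Ancona, \emph{Standard conjectures for abelian fourfolds}, Invent. Math. \textbf{223} (2021), 149--212.

\bibitem[AM25]{AM} G.~Ancona and A.~Marmora, \emph{The Hilbert symbol in the Hodge standard conjecture}, Comment. Math. Helv. \textbf{100} (2025), 619--662; arXiv:2210.14001.

\bibitem[Ber08]{Ber} L.~Berger, \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008), 91--120.

\bibitem[Bus19]{Bus} N.~Buskin, \emph{Every rational Hodge isometry between two K3 surfaces is algebraic}, J. Reine Angew. Math. \textbf{755} (2019), 127--150.

\bibitem[CM15]{CM} Ph.~Cassou-Nogu\`es and B.~Morin, \emph{Tannakian twists of quadratic forms and orthogonal Nori motives}, arXiv:1511.03022 (2015).

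\bibitem[Fal89]{Fal} G.~Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem[FF18]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Gro69]{Gro} A.~Grothendieck, \emph{Standard conjectures on algebraic cycles}, in: Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 193--199.

\bibitem[Kle68]{Kle} S.~Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

\bibitem[Mil02]{Mil02} J.~S.~Milne, \emph{Polarizations and Grothendieck's standard conjectures}, Ann. of Math. (2) \textbf{155} (2002), 599--610.

\bibitem[Mil26]{Mil26} J.~S.~Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557 (2026).

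\bibitem[OM63]{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Grundlehren Math. Wiss. 117, Springer, 1963.

\bibitem[OAI26]{OAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[RZ96]{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton Univ. Press, 1996.

\bibitem[Sai95]{Sai} T.~Saito, \emph{The sign of the functional equation of the $L$-function of an orthogonal motive with a coefficient is positive}, Invent. Math. \textbf{120} (1995), 119--142.

\bibitem[Ser77]{Ser} J.-P.~Serre, \emph{Cours d'arithm\'etique}, 2nd ed., Presses Universitaires de France, 1977.

\bibitem[Win97]{Win} J.-P.~Wintenberger, \emph{Propri\'et\'es du groupe tannakien des structures de Hodge $p$-adiques et torseur entre cohomologies cristalline et \'etale}, Ann. Inst. Fourier \textbf{47} (1997), 1289--1334.

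\end{thebibliography}

\end{document}
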